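\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}

\begin{document}

\title[A short proof of the a priori velocity bound]
{A short proof of the a priori velocity bound in\\
axially symmetric Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei, Navas and Zhang showed that a smooth, axially symmetric Leray-Hopf
solution of the Navier-Stokes equations, with $rv_\theta$ initially bounded,
obeys $|v|\le Cr^{-2}|\ln r|^{1/2}$, where $r\le 1/2$ is the distance to the
axis. We derive this from a single $L^4$ energy estimate for the angular
vorticity, without iteration. The argument removes the logarithm and gives
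\[
|v(x,t)|\le \frac{C}{r^2},
\]
with $C$ determined by the initial value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short and elementary proof of the bound
of Lei, Navas and Zhang \cite{LNZ} on the speed of an axially symmetric flow
near its axis. We begin with the setting. A solution of the Navier-Stokes
equations
\[
\partial_t v+(v\cdot\nabla)v+\nabla p=\Delta v,\qquad \Div v=0
\]
on $\R^3\times(-T,0)$ is axially symmetric if, in cylindrical coordinates
$r,\theta,z$, it has the form $v=v_re_r+v_\theta e_\theta+v_ze_z$ with
components independent of $\theta$. Put
\[
b=v_re_r+v_ze_z,\qquad \omega_\theta=\partial_zv_r-\partial_rv_z,\qquad
\Gamma=rv_\theta,\qquad \Omega=\frac{\omega_\theta}{r}.
\]
Then $\Div b=0$ and $\Curl b=\omega_\theta e_\theta$, and we have the
classical equations
\begin{align}
\partial_t\Gamma+b\cdot\nabla\Gamma-\Delta\Gamma+\frac2r\partial_r\Gamma&=0,
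\label{eqGamma}\\
\partial_t\Omega+b\cdot\nabla\Omega-\Delta\Omega-\frac2r\partial_r\Omega
&=\partial_z\Big(\frac{v_\theta^2}{r^2}\Big).
\label{eqOmega}
\end{align}
As in \cite{LNZ}, solutions belong to the Leray-Hopf class. Thus, with
$v_0=v(\cdot,-T)$,
\begin{equation}\label{energy}
\int_{\R^3}|v(x,t)|^2dx+2\int_{-T}^t\int_{\R^3}|\nabla v|^2dxds
\le\int_{\R^3}|v_0|^2dx .
\end{equation}

Flows without swirl are globally regular, by the work of Ladyzhenskaya
\cite{L} and of Ukhovskii and Yudovich \cite{UY}. For flows with swirl, Chen,
Strain, Tsai and Yau \cite{CSTY1,CSTY2} and Koch, Nadirashvili, Seregin and
\v Sver\'ak \cite{KNSS} proved regularity under the condition $|v|\le C/r$.
It is therefore natural to ask which power of $r$ can be reached
unconditionally. Burke Loftus and Zhang \cite{BZ} obtained
$|\omega_\theta|\le Cr^{-5}$. Lei, Navas and Zhang \cite{LNZ} improved this to
$Cr^{-7/2}|\ln r|$, and deduced $|b|\le Cr^{-2}|\ln r|^{1/2}$. Their proof
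combines Moser's iteration with a logarithmic Sobolev inequality for the
stream function, an interpolation inequality in $BMO$, and the bound of
\cite{BZ}. We know of no shorter proof, and of no version without the
logarithm, in the literature.

None of these four tools is used below. Throughout, we write
\[
E=\|v_0\|_{L^2(\R^3)}^2,\qquad M=\|rv_{0,\theta}\|_{L^\infty(\R^3)} .
\]
Our main result contains Theorem 1.1 of \cite{LNZ}.

\begin{theorem}\label{thmV}
Let $v$ be a smooth, axially symmetric Leray-Hopf solution in
$\R^3\times(-T,0)$, with $E$ and $M$ finite. There is an absolute constant
$C$ such that, at every point $(x,t)$ with $0<r^2<t+T$,
\begin{equation}\label{main}
|v_r(x,t)|+|v_z(x,t)|\le C\Big(\frac{E}{r^2}+\frac{1+M^2}{r}\Big).
\end{equation}
In particular, if $R=\min\{1,\sqrt{T/2}\}$, $-R^2<t<0$ and
$0<r\le\min\{1/2,R\}$, then
\begin{equation}\label{main2}
|v_r(x,t)|+|v_z(x,t)|\le\frac{C_0}{r^2}\le\frac{2C_0\sqrt{|\ln r|}}{r^2},
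\qquad C_0=C(1+E+M^2).
\end{equation}
\end{theorem}

We deduce it from an integral bound on the vorticity.

\begin{theorem}\label{thmW}
Let $v$ and $(x,t)$ be as in \eqref{main}, and let $\mathcal T$ be the solid
torus swept out by the ball $B(x,r/4)$ under rotation about the $z$ axis.
Then
\[
\|\omega_\theta(\cdot,t)\|_{L^4(\mathcal T)}
\le\frac{C}{r^{5/4}}\Big[\Big(1+\frac Er\Big)^{5/4}+M^2\Big].
\]
\end{theorem}

\begin{remark}
Theorem \ref{thmW} takes the place of the pointwise vorticity estimate of
\cite{LNZ}, which we neither use nor reprove. Besides \eqref{energy}, the
proof relies only on the Gagliardo-Nirenberg inequality in the plane and the
maximum principle for $\Gamma$. The appendix shows that the latter can be
avoided too.
\end{remark}

Several other papers are related to ours. Chae and Lee \cite{CL} proved
weighted $L^2$ estimates for $\omega_\theta$. Seregin and Zaj\k{a}czkowski
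\cite[Section 4]{SZ} used the two dimensional Ladyzhenskaya inequality off the
axis, in a localized $L^2$ estimate for $\Omega$, and followed it by an $L^4$
estimate for $\Gamma$. By Gronwall's inequality and $\varepsilon$-regularity
they bounded $v$ there by an unspecified function of local norms of $v$ and
$p$. Quantitative estimates off the axis also appear in Lei and Ren
\cite{LR}. Zhang and Tong \cite{ZT} applied the method of \cite{LNZ} to the
other two components of the vorticity. For regularity criteria we refer to the
survey \cite{ZP} and to the recent paper of Palasek \cite{P}.

Here is the plan of the proof. We keep two ideas from \cite{LNZ}. One is to
rescale to a ring of unit radius, where the problem is two dimensional and the
energy has size $A^2=1+E/r$. The other is to recover $b$ from $\omega_\theta$
in a small ball, which by symmetry carries only a small share of each integral
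over the ring. The difference lies between these two steps. In two dimensions
an $L^4$ bound on the vorticity already controls the velocity, so one energy
estimate for $f=\phi^6\Omega^2$ is enough, where $\phi$ is a cut-off function.
Powers of a cut-off were used against the drift in \cite{Z,BZ}, and
interpolation with a controlled lower norm goes back to Nash \cite{Na}. The
point here is that the power $6$ leads to
\[
\frac{d}{dt}\|f\|_2^2\le C\big(A^3\|\Omega\|_2^2+M^4\big)\|f\|_2 .
\]
The right side is linear in $\|f\|_2$ and in the dissipation
$\|\Omega\|_2^2$. So the inequality integrates at once, with no exponential
loss.

The letter $C$ stands for absolute constants, not necessarily the same at each
occurrence. Theorem \ref{thmW} is proved in Section 2 and Theorem \ref{thmV}
in Section 3. The appendix is not needed for either.

\section{A priori bound for $\omega_\theta$}

Fix a point $(x_0,t_0)$ at distance $k$ from the axis, with $0<k^2<t_0+T$.
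After a rotation and a vertical translation, $x_0=(k,0,0)$. The rescaled
solution
\[
\widetilde v(x,t)=k\,v(kx,\,t_0+k^2t)
\]
is smooth on $\R^3\times[-1,0]$. We drop the tilde except when scaling back.
By \eqref{energy}, the rescaled solution satisfies
\begin{equation}\label{A}
\sup_{-1\le t\le0}\int_{\R^3}|v|^2dx\le A^2,\qquad
\int_{-1}^0\int_{\R^3}|\nabla v|^2dxdt\le A^2,\qquad
A:=\Big(1+\frac Ek\Big)^{1/2}.
\end{equation}

We work in the solid tori
\[
D_\rho=\{x\in\R^3:(r-1)^2+z^2<\rho^2\},\qquad D=D_{1/2}.
\]
Unless indicated otherwise, spatial integrals and the norms $\|\cdot\|_q$ are
taken over $D$. Since $1/2<r<3/2$ in $D$, the measure $dx$ is comparable to
$dr\,dz$ for axially symmetric integrands. Hence the Gagliardo-Nirenberg
inequality in the plane \cite{Ni} gives, for axially symmetric
$h\in C_c^\infty(D)$,
\begin{equation}\label{GN}
\|h\|_q\le C_q\|h\|_2^{2/q}\|\nabla h\|_2^{1-2/q},\qquad 2\le q<\infty .
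\end{equation}

We also use the maximum principle for \eqref{eqGamma}. Its conclusion is
invariant under scaling.

\begin{proposition}[{\cite[Section 3, Proposition 1]{CL}}]\label{propCL}
If $v$ is a smooth, axially symmetric Leray-Hopf solution with $v_0\in L^2$
and $rv_{0,\theta}\in L^\infty$, then $|rv_\theta|\le M$ at all points and
times.
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{thmW}.}
Fix once and for all a smooth function $\phi=\phi(r,z,t)$ with
$0\le\phi\le1$, which vanishes outside $D_{1/3}$, vanishes at $t=-1$, and
equals $1$ on $D_{1/4}$ at $t=0$. Set
\[
f=\phi^6\Omega^2 .
\]

\textbf{Step 1: Energy estimate.}
Multiply \eqref{eqOmega} by $4\phi^{12}\Omega^3$ and integrate by parts. Both
$b$ and $e_r/r$ are divergence free in $D$, so
\begin{align*}
\frac{d}{dt}\|f\|_2^2+12\int\phi^{12}\Omega^2|\nabla\Omega|^2
&=\int\Omega^4\Big(\partial_t+b\cdot\nabla+\Delta-\frac2r\partial_r\Big)\phi^{12}\\
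&\qquad-\int\frac{4v_\theta^2}{r^2}\,\partial_z(\phi^{12}\Omega^3).
\end{align*}
On the right, the first integrand is at most $C(1+|b|)\phi^{10}\Omega^4$. The
absolute value of the second is at most
\[
Cv_\theta^2\phi^6|\Omega|\big(\phi^6|\Omega||\nabla\Omega|+\phi^5\Omega^2\big)
\le4\phi^{12}\Omega^2|\nabla\Omega|^2+\phi^{10}\Omega^4+Cv_\theta^4\phi^6f .
\]
Since $|\nabla f|^2\le8\phi^{12}\Omega^2|\nabla\Omega|^2+C\phi^{10}\Omega^4$,
we obtain
\begin{equation}\label{step1}
\frac{d}{dt}\|f\|_2^2+\|\nabla f\|_2^2
\le C\int(1+|b|)\phi^{10}\Omega^4+C\int v_\theta^4\phi^6f .
\end{equation}

\textbf{Step 2: The drift and cut-off terms.}
Observe that $\phi^{10}\Omega^4=|\Omega|^{2/3}f^{5/3}$, and that
$\|1+|b|\|_2\le CA$ by \eqref{A}. H\"older's inequality with exponents
$2,3,6$, followed by \eqref{GN} with $q=10$, yields
\[
\int(1+|b|)\phi^{10}\Omega^4
\le CA\|\Omega\|_2^{2/3}\|f\|_{10}^{5/3}
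\le C\big(A^3\|\Omega\|_2^2\|f\|_2\big)^{1/3}\big(\|\nabla f\|_2^2\big)^{2/3}.
\]
By Young's inequality, \eqref{step1} becomes
\begin{equation}\label{step2}
\frac{d}{dt}\|f\|_2^2+\frac12\|\nabla f\|_2^2
\le CA^3\|\Omega\|_2^2\|f\|_2+C\int v_\theta^4\phi^6f .
\end{equation}

\textbf{Step 3: Integration in time.}
Proposition \ref{propCL} gives $|v_\theta|\le2M$ in $D$, so the last term in
\eqref{step2} is at most $CM^4\|f\|_2$. Let
$S=\max_{-1\le t\le0}\|f(\cdot,t)\|_2$, which is finite by smoothness. Recall
that $f=0$ at $t=-1$, and note that $|\Omega|\le C|\nabla v|$ in $D$.
Integrating \eqref{step2} and using \eqref{A}, we find
\[
S^2\le CS\int_{-1}^0\big(A^3\|\Omega\|_2^2+M^4\big)dt\le CS\,(A^5+M^4).
\]
Thus $S\le C(A^5+M^4)$. At $t=0$ we have $f=\omega_\theta^2/r^2$ on
$D_{1/4}$, and therefore
\begin{equation}\label{L4}
\|\omega_\theta(\cdot,0)\|_{L^4(D_{1/4})}\le C(A^{5/2}+M^2).
\end{equation}

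\textbf{Re-scaling.}
In the original variables the left side of \eqref{L4} equals
$k^{5/4}\|\omega_\theta(\cdot,t_0)\|_{L^4(\mathcal T)}$. The theorem follows.
\qed

\section{Velocity bound, proof of Theorem \ref{thmV}}

We first recall a local form of the Biot-Savart law. For any smooth,
divergence free field $u$ and any ball $B=B(x,\rho)\subset\R^3$,
\begin{equation}\label{BS}
|u(x)|\le C\rho^{-3/2}\|u\|_{L^2(B)}+C\rho^{1/4}\|\Curl u\|_{L^4(B)} .
\end{equation}
To see this, reduce by scaling to $B=B(0,1)$. Let $N(y)=\chi(y)/(4\pi|y|)$,
where $\chi\in C_c^\infty(B)$ equals $1$ near the origin. Then
$-\Delta N=\delta_0+K$ with $K\in C_c^\infty(B)$. As $-\Delta u=\Curl\Curl u$,
\[
u(0)+\int_BKu\,dy=\int_BN\Curl\Curl u\,dy=-\int_B\nabla N\times\Curl u\,dy .
\]
Since $|\nabla N|\le C|y|^{-2}\in L^{4/3}(B)$, H\"older's inequality gives
\eqref{BS}.

Now return to the rescaled solution at time $0$. The point $x_0$ has become
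$x_*=(1,0,0)$. For $\rho\le1/4$, the ball $B=B(x_*,\rho)$ lies in
$D_{1/4}\cap\{|\theta|\le2\rho\}$. So every axially symmetric function
$F\ge0$ satisfies
\[
\int_BF\,dx\le\rho\int_{D_{1/4}}F\,dx .
\]
Apply this to $F=|b|^2$ and $F=\omega_\theta^4$. Then \eqref{BS} with $u=b$,
together with \eqref{A} and \eqref{L4}, gives
\[
|b(x_*,0)|\le C\rho^{-1}A+C\rho^{1/2}(A^{5/2}+M^2).
\]
Since $A\ge1$, we may choose $\rho=1/(4A)$, and we get
$|b(x_*,0)|\le C(A^2+M^2)$. In the original variables this reads
\[
k\,|b(x_0,t_0)|\le C\Big(1+\frac Ek+M^2\Big),
\]
which is \eqref{main}.

Finally, let $-R^2<t<0$ and $0<r\le\min\{1/2,R\}$. Then
$t+T>T-R^2\ge R^2\ge r^2$, so \eqref{main} applies. As $1/r\le1/r^2$ and
$|\ln r|\ge\ln2>1/4$, we obtain \eqref{main2}. \qed

\section{Appendix: removing the condition on the initial swirl}

Proposition \ref{propCL} entered only in Step 3. A second application of
Steps 1 and 2 can replace it, so the bound on $b$ in fact depends on the
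energy alone.

\begin{proposition}
Let $v$ be a smooth, axially symmetric Leray-Hopf solution in
$\R^3\times(-T,0)$, with no assumption on $rv_{0,\theta}$. Then
\[
|v_r(x,t)|+|v_z(x,t)|\le C\Big(\frac{E}{r^2}+\frac1r\Big),
\qquad 0<r^2<t+T .
\]
\end{proposition}

\begin{proof}
By Section 3, it suffices to prove \eqref{L4} without the term $M^2$. In the
rescaled variables, set $G=\Gamma^2/A$ and $g=\phi^6G^2$. By \eqref{eqGamma},
\[
\partial_tG+b\cdot\nabla G-\Delta G+\frac2r\partial_rG
=-\frac2A|\nabla\Gamma|^2\le0 .
\]
Multiply by $4\phi^{12}G^3\ge0$ and repeat Steps 1 and 2. The sign of
$\frac2r\partial_r$ played no role there, and now there is no source term, so
\begin{equation}\label{eqg}
\frac{d}{dt}\|g\|_2^2+\frac12\|\nabla g\|_2^2\le CA^3\|G\|_2^2\|g\|_2 .
\end{equation}
Since $v_\theta^4\phi^6\le CA^2g$, the last term in \eqref{step2} is at most
$CA^2(\|f\|_2^2+\|g\|_2^2)$. By H\"older's inequality, \eqref{GN} with $q=4$,
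and $\|f\|_1\le\|\Omega\|_2^2$,
\[
A^2\|f\|_2^2\le A^2\|f\|_1^{2/3}\|f\|_4^{4/3}
\le C\big(A^3\|\Omega\|_2^2\|f\|_2\big)^{2/3}\big(\|\nabla f\|_2^2\big)^{1/3}.
\]
The same holds with $g,G$ in place of $f,\Omega$. Add \eqref{step2} and
\eqref{eqg}, and use Young's inequality. For
$Y=(\|f\|_2^2+\|g\|_2^2)^{1/2}$ this gives
\[
\frac{d}{dt}Y^2\le CA^3\big(\|\Omega\|_2^2+\|G\|_2^2\big)Y .
\]
Ladyzhenskaya's inequality on the disc $(r-1)^2+z^2<1/4$ and \eqref{A} show
that
\[
\int_{-1}^0\|G\|_2^2\,dt\le\frac{C}{A^2}\int_{-1}^0\|v_\theta\|_4^4\,dt
\le\frac{C}{A^2}\int_{-1}^0\|v\|_2^2\big(\|v\|_2^2+\|\nabla v\|_2^2\big)dt
\le CA^2 .
\]
Integrating as in Step 3, we conclude that $Y\le CA^5$ on $[-1,0]$. Hence
$\|\omega_\theta(\cdot,0)\|_{L^4(D_{1/4})}\le CA^{5/2}$, as required.
\end{proof}

\end{document}
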